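\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\T}{{\rm T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{An elementary proof of the fundamental limit of sample generalized eigenvalue based signal detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that an array of $n$ sensors records $m$ snapshots that may contain signals and $N$ snapshots that contain only noise. How strong must a signal be to show up in the generalized eigenvalues of the two sample covariance matrices? For Gaussian snapshots, Nadakuditi and Silverstein found the asymptotic threshold and the almost sure limits of the leading eigenvalues on both sides of it. Their proof, and the shorter ones found since, rest on theorems about the limiting spectrum of a large random matrix and the absence of eigenvalues beyond its edge.

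This article gives a proof that assumes no result from random matrix theory. One change of variables, applied repeatedly, makes the whitened data matrix block bidiagonal and confines the signals to its first block. The law of large numbers replaces the blocks by constants. Completing a square then gives the noise edge, the threshold and the outliers together. The argument covers real and complex data, any fixed number of signals, repeated and critical signal strengths, and fewer signal-bearing snapshots than sensors.
\end{abstract}

\begin{IEEEkeywords}
signal detection, multivariate F matrix, spiked model, matrix $t$ distribution, bidiagonalization
\end{IEEEkeywords}

\section{Introduction}

Counting the signals in noise of unknown covariance is a basic task in array processing. When a separate record of the noise is available, one can whiten the data with the estimated noise covariance and look for unusually large eigenvalues. If the number of sensors is comparable to the number of snapshots, however, noise alone produces large eigenvalues, and a weak signal is lost among them.

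Nadakuditi and Silverstein \cite{NS} determined exactly when this happens. Their theorem extends to estimated noise covariances the phase transition found by Baik, Ben Arous and P\'ech\'e \cite{BBP} and by Baik and Silverstein \cite{BaikS}. Our objective is to prove it from first principles.

The idea is to avoid treating the two sample covariance matrices separately. Without signals, the whitened data matrix has a matrix $t$ distribution. This family is preserved by transposition and by a suitable removal of rows, so the matrix can be bidiagonalized as easily as a single Gaussian matrix. The signals rescale only the first block. The problem is thereby reduced to finding the norm of
\begin{equation}\label{eq:J}
J=\begin{bmatrix}
\sqrt{\theta}&&&\\
h&1&&\\
&h&1&\\
&&\ddots&\ddots
\end{bmatrix},
\end{equation}
where $\theta$ measures the strength of a signal and $h$ depends on the ratios of the dimensions. Besides changes of variables and the min--max principle, the proof uses only Markov's inequality and the Borel--Cantelli lemma.

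Section \ref{sec:problem} sets up the model and reviews earlier work. Section \ref{sec:main} states the theorem and matches it with the formulas of \cite{NS}. Section \ref{sec:conclusion} concludes. The proof, which consists of three lemmas and their assembly, is in Section \ref{sec:appendix}.

\section{Problem formulation}\label{sec:problem}

Let $x_1,\ldots,x_m\sim\mathcal N_n(0,R)$ and $z_1,\ldots,z_N\sim\mathcal N_n(0,\Sigma)$ be independent Gaussian vectors, either all real or all circularly symmetric complex. Here $N>n$, the noise covariance $\Sigma$ is an arbitrary positive definite matrix, and the signal covariance $R-\Sigma$ is nonnegative definite of rank at most $k$. The eigenvalues of $\Sigma^{-1}R$ are thus
\begin{equation}\label{eq:spikes}
\lambda_1\ge\cdots\ge\lambda_k\ge\lambda_{k+1}=\cdots=\lambda_n=1 .
\end{equation}
The numbers $k$ and $\lambda_1,\ldots,\lambda_k$ do not depend on $n$. With $*$ denoting the conjugate transpose, put
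\[
\widehat R=\frac1m\sum_{i=1}^m x_ix_i^*,\qquad
\widehat\Sigma=\frac1N\sum_{i=1}^N z_iz_i^* .
\]
The sample generalized eigenvalues $l_1\ge\cdots\ge l_n$ are the eigenvalues of the multivariate F matrix $\widehat\Sigma^{-1}\widehat R$. We seek the limits of $l_1,\ldots,l_k$.

The derivation in \cite{NS} conditions on $\widehat\Sigma$. It combines the one-sample theorem \cite{BaikS} with the support analysis of Silverstein and Choi \cite{SC} and the theorems of Bai and Silverstein on absence and exact separation of eigenvalues \cite{BS98,BS99}. Dharmawansa, Johnstone and Onatski \cite{DJO} and Wang and Yao \cite{WY} later located the outliers as zeros of a $k\times k$ determinant. Benaych-Georges and Nadakuditi \cite{BGN} developed this method for general invariant ensembles.

The determinant method is the simplest earlier route that we know. It requires two substantial facts about the signal-free F matrix: its limiting eigenvalue distribution \cite{Wachter}, and the convergence of its largest eigenvalue to the edge of that distribution. Both are hypotheses in \cite{BGN}, and \cite{DJO} draws the second from \cite{BS98}. One must then find the limits of quadratic forms in a resolvent, follow the zeros of the determinant, and invert an integral transform. The proof below needs neither of the two facts and none of these steps. The convergence of the largest signal-free eigenvalue is one of its conclusions.

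Our ingredients have precedents. Reducing a Gaussian matrix to a sparse form and applying the law of large numbers goes back to Trotter \cite{Trotter} and, for extreme Wishart eigenvalues, to Silverstein \cite{S85}; see also \cite{DE}. Bloemendal and Vir\'ag \cite{BV1,BV2} observed that the spikes of a Wishart matrix commute with such a reduction, and used $k\times k$ blocks to treat $k$ spikes. We borrow both ideas. The spiked bidiagonal Wishart model is also used in \cite{NR}. For the signal-free Jacobi ensemble, whose eigenvalues are a transformation of those of the F matrix, sparse models are due to Killip and Nenciu \cite{KN} and to Edelman and Sutton \cite{ES}. Gamboa, Nagel and Rouault \cite{GNR} obtained a complex block version through matrix canonical moments, and their result is the closest relative of our Lemma \ref{lem:bidiag}. Lemma \ref{lem:t} collects classical properties of the matrix $t$ distribution \cite{Dickey}, and the square completed in Lemma \ref{lem:norm} is a form of the Schur test. What we add is the observation that the matrix $t$ distribution gives a block model for the \emph{spiked} F matrix by a short induction, and that the whole theorem can be read off from this model.

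\section{Main result}\label{sec:main}

\begin{theorem}[Nadakuditi and Silverstein]\label{th:main}
In the model of Section \ref{sec:problem}, let $n\to\infty$ with $n/m\to c\in(0,\infty)$ and $n/N\to c_1\in[0,1)$. Set
\begin{equation}\label{eq:constants}
\gamma=1-c_1,\qquad h=\sqrt{c+c_1-cc_1},\qquad \T=\frac{1+h}{\gamma}.
\end{equation}
Then for $j=1,\ldots,k$, almost surely,
\begin{equation}\label{eq:limit}
l_j\to
\begin{cases}
\dfrac{\lambda_j(\lambda_j-1+c)}{\gamma\lambda_j-1},&\lambda_j>\T,\\[3mm]
\T^2,&\lambda_j\le\T .
\end{cases}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Theorem \ref{th:F} in the Appendix shows that $\gamma^2l_j\to\psi(\gamma\lambda_j)$ almost surely, where
\begin{equation}\label{eq:psi}
\psi(\theta)=(1+t)\left(1+\frac{h^2}{t}\right),\qquad t=\max(\theta-1,h).
\end{equation}
If $\lambda_j\le\T$, then $t=h$ and $\psi(\gamma\lambda_j)=(1+h)^2$. Otherwise $t=\gamma\lambda_j-1$ and $t+h^2=\gamma(\lambda_j-1+c)$, which gives the first line of (\ref{eq:limit}).
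\end{IEEEproof}

\subsection{Agreement with the original formulas}

This comparison is not needed for the proof. The second line of (\ref{eq:limit}) is the edge $b_2$ of \cite{NS}. The threshold is given there as the larger root of $z^2-(1+\gamma\tau)z+\tau$, where
\[
\tau=\frac{(1+c_1)h^2+h(2c_1+c\gamma)}{\gamma^2h^2}=\frac{\T(\T-1)}{h}.
\]
The roots are $\T$ and $(\T-1)/h=\T-c/h$, so the thresholds coincide.

Above the threshold, the appendix of \cite{NS} gives the limit, for $c_1>0$, as
\[
f(u)=\frac{u(2c_1+c\gamma)-c-c\sqrt{(1+\gamma u)^2-4u}}{2c_1}.
\]
The argument $u$, called $t'$ there, is the limit of the $j$-th eigenvalue of $\widehat\Sigma^{-1}R$. By \cite{BaikS}, applied to the spike $1/\lambda_j$, it equals $\lambda_j(\lambda_j-1)/(\gamma\lambda_j-1)$. The roots of $z^2-(1+\gamma u)z+u$ are then $\lambda_j$ and $(\lambda_j-1)/(\gamma\lambda_j-1)\le(\T-1)/h<\lambda_j$. The square root in $f(u)$ therefore equals $2\lambda_j-1-\gamma u$, and
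\[
f(u)=u+\frac{c(\gamma u-\lambda_j)}{c_1}=\frac{\lambda_j(\lambda_j-1+c)}{\gamma\lambda_j-1}.
\]
The theorem in the arXiv version of \cite{NS} displays $f(\lambda_j)$ in place of $f(u)$. This is a misprint: for $c=2$, $c_1=1/3$ and $\lambda_j=4>\T$, the number $f(\lambda_j)$ is not real. The form (\ref{eq:limit}) is also the one in \cite[Prop.~5]{DJO} and \cite[Th.~3.1]{WY}.

\subsection{Implications for detection}

Since (\ref{eq:spikes}) allows $\lambda_1=\cdots=\lambda_k=1$, Theorem \ref{th:main} shows that the leading eigenvalues tend to $\T^2$ when no signal is present. A signal changes this limit precisely when its eigen-SNR $\lambda_j-1$ exceeds $(h+c_1)/\gamma$. The count of such signals is the effective number of identifiable signals of \cite{NS}.

Formula (\ref{eq:psi}) also describes the cost of estimating the noise covariance. Apart from the common factor $\gamma^{-2}$, the limits are given by the formula for $c_1=0$, with $\lambda_j$ replaced by $(1-c_1)\lambda_j$ and $c$ replaced by $c+c_1-cc_1$.

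\section{Conclusion}\label{sec:conclusion}

The detection threshold is the point $\theta=1+h$ at which the corner entry of (\ref{eq:J}) begins to affect the norm. Reaching that matrix takes only the law of large numbers for $k\times k$ sample covariance matrices. The reduction uses the Gaussian hypothesis of the main theorem of \cite{NS} in an essential way. We do not reprove the further results for non-Gaussian data in the appendix of \cite{NS} or in \cite{WY}.

\section{Appendix}\label{sec:appendix}

\subsection{Mathematical preliminaries}

Let $\beta=1$ for real data, in which case ``unitary'' means orthogonal, and let $\beta=2$ for complex data. A \emph{standard Gaussian} matrix $X$ has density proportional to $\exp(-\frac\beta2\tr XX^*)$. For positive definite $M$, the map $X\mapsto MX$ on matrices with $q$ columns has Jacobian $(\det M)^{\beta q}$. We write $s_1\ge s_2\ge\cdots$ for singular values and $\|\cdot\|$ for the Euclidean and operator norms. The min--max principle gives $|s_j(M)-s_j(M')|\le\|M-M'\|$.

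For integers $p,q\ge1$ and $d\ge0$, the matrix $t$ distribution $\cT(p,q,d)$ is the law of
\[
W=(YY^*)^{-1/2}X,
\]
where $X$ and $Y$ are independent standard Gaussian matrices of sizes $p\times q$ and $p\times(p+d)$.

\begin{lemma}\label{lem:t}
Let $W\sim\cT(p,q,d)$.

(a) The density of $W$ is proportional to $\det(I+WW^*)^{-\beta(p+q+d)/2}$. Consequently $(WV)^*\sim\cT(q,p,d)$ for every fixed unitary $V$.

(b) If $p>k$, let $w$ consist of the first $k$ rows of $W$, and define $\widetilde W$ by
\[
W=\begin{bmatrix}w\\ \widetilde W\,(I+w^*w)^{1/2}\end{bmatrix}.
\]
Then $w\sim\cT(k,q,d)$ and $\widetilde W\sim\cT(p-k,q,d+k)$, and they are independent.
\end{lemma}

\begin{IEEEproof}
(a) Conditioning on $Y$ shows that the density is proportional to
\[
\int\det(YY^*)^{\beta q/2}\exp\Big(-\frac\beta2\tr Y^*(I+WW^*)Y\Big)\,dY .
\]
The substitution $Y=(I+WW^*)^{-1/2}Z$ extracts the factor $\det(I+WW^*)^{-\beta q/2-\beta(p+d)/2}$ and leaves an integral free of $W$. The second claim follows because $\det(I+WW^*)=\det(I+W^*W)$.

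(b) We have
\[
I+W^*W=(I+w^*w)^{1/2}\,(I+\widetilde W^*\widetilde W)\,(I+w^*w)^{1/2},
\]
and the map $(w,\widetilde W)\mapsto W$ has Jacobian $\det(I+w^*w)^{\beta(p-k)/2}$. The joint density of $(w,\widetilde W)$ is therefore proportional to
\[
\det(I+w^*w)^{-\beta(k+q+d)/2}\,\det(I+\widetilde W^*\widetilde W)^{-\beta(p+q+d)/2},
\]
and (a) identifies the two factors.
\end{IEEEproof}

\subsection{Reduction to bidiagonal form}

For $k\times k$ matrices $E_1,\ldots,E_L$, define the block bidiagonal matrix
\begin{equation}\label{eq:B}
B(E_1,\ldots,E_L)=
\begin{bmatrix}
E_1&&&\\
E_2^*&E_3&&\\
&E_4^*&E_5&\\
&&\ddots&\ddots
\end{bmatrix}
=\begin{bmatrix}E_1\quad0\quad\cdots\quad0\\[1mm] B(E_2,\ldots,E_L)^*\end{bmatrix}.
\end{equation}
The pattern stops at $E_L$, and zero rows or columns are appended as the context requires.

\begin{lemma}\label{lem:bidiag}
Let $W\sim\cT(p,q,d)$, where $p$ and $q$ are multiples of $k$. Let $q_1,\ldots,q_L$ be the terms that precede the first zero in the sequence
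\[
q,\quad p-k,\quad q-k,\quad p-2k,\quad q-2k,\quad\ldots
\]
There are random unitary matrices $U,V$ and random positive definite $k\times k$ matrices $A_1,\ldots,A_L$ such that
\begin{equation}\label{eq:model}
(I_k\oplus U)\,W\,V=B(A_1,\,C_1A_2,\,\ldots,\,C_{L-1}A_L),\qquad C_i=(I+A_i^2)^{1/2},
\end{equation}
and $A_i^2$ is distributed as $w_iw_i^*$ with $w_i\sim\cT(k,q_i,d+(i-1)k)$.
\end{lemma}

\begin{IEEEproof}
We use induction on $p+q$. Let $w$ consist of the first $k$ rows of $W$, and put $A_1=(ww^*)^{1/2}$, which is almost surely invertible. Complete the orthonormal columns of $w^*A_1^{-1}$ to a unitary matrix $V_0$ that depends only on $w$. Then
\[
wV_0=[A_1\ \ 0],\qquad V_0^*(I+w^*w)^{1/2}V_0=C_1\oplus I .
\]
If $p=k$, we are done. Otherwise Lemma \ref{lem:t}(b) gives the law of $A_1$ and shows that
\begin{equation}\label{eq:step}
WV_0=\begin{bmatrix}A_1\quad0\\[1mm] \big((C_1\oplus I)\,W_1\big)^*\end{bmatrix},\qquad W_1=(\widetilde WV_0)^* .
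\end{equation}
As $V_0$ is independent of $\widetilde W$, Lemma \ref{lem:t}(a) gives $W_1\sim\cT(q,p-k,d+k)$. The sequence attached to the dimensions $(q,p-k)$ is $q_2,\ldots,q_L$. By induction there are unitary $U_1,V_1$, and blocks $A_2,\ldots,A_L$ with the required laws, such that
\[
(I_k\oplus U_1)\,W_1V_1=B(A_2,C_2A_3,\ldots).
\]
Multiply (\ref{eq:step}) by $I_k\oplus V_1^*$ on the left and by $I_k\oplus U_1^*$ on the right. The first block row is unchanged. Since $I_k\oplus U_1$ commutes with $C_1\oplus I$, the remaining rows become the adjoint of
\[
(C_1\oplus I)\,B(A_2,C_2A_3,\ldots)=B(C_1A_2,C_2A_3,\ldots).
\]
By (\ref{eq:B}), this proves (\ref{eq:model}).
\end{IEEEproof}

\subsection{Behavior of a spiked bidiagonal matrix}

The next lemma is deterministic, and its blocks are scalars. Fix $\theta,h>0$ and let
\[
(g_1,g_2,g_3,\ldots)=(\sqrt\theta,\,h,\,1,\,h,\,1,\,\ldots),
\]
so that $J=B(g_1,g_2,\ldots)$ is the operator (\ref{eq:J}) on $\ell^2$.

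\begin{lemma}\label{lem:norm}
Let $J_n=B(e_1,\ldots,e_L)$, where $L$ and the $e_i$ depend on $n$ and $L\to\infty$. Suppose that $e_i\to g_i$ for each fixed $i$, and that $0\le e_i\le(1+\epsilon_n)g_i$ for all $i\le L$, where $\epsilon_n\to0$. Then, with $\psi$ as in (\ref{eq:psi}),
\[
s_1(J_n)^2\to\psi(\theta)\qquad\text{and}\qquad\limsup_{n\to\infty}s_2(J_n)\le1+h .
\]
\end{lemma}

\begin{IEEEproof}
For real $v\in\ell^2$ we have $\|Jv\|^2=\theta v_1^2+\sum_{i\ge1}(hv_i+v_{i+1})^2$. For any $t>0$,
\[
(hv_i+v_{i+1})^2+\frac1t(hv_i-tv_{i+1})^2=(1+t)\Big(\frac{h^2}{t}v_i^2+v_{i+1}^2\Big).
\]
Summing over $i$ gives
\begin{equation}\label{eq:square}
\|Jv\|^2=(1+t)\Big(1+\frac{h^2}t\Big)\|v\|^2-(1+t-\theta)\,v_1^2-\frac1t\sum_{i\ge1}(hv_i-tv_{i+1})^2 .
\end{equation}
Take $t=\max(\theta-1,h)$. Both subtracted terms are nonnegative, so $\|J\|^2\le\psi(\theta)$. If $t>h$, both vanish at the square summable vector $v_i=(h/t)^i$. If $t=h$, let $v$ consist of $r$ ones followed by zeros. Both terms then stay bounded while $\|v\|^2=r\to\infty$. Hence $\|J\|^2=\psi(\theta)$ in either case. Moreover, for any $\theta$, taking $t=h$ in (\ref{eq:square}) shows that $\|Jv\|\le(1+h)\|v\|$ whenever $v_1=0$.

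The entrywise bound gives $\|J_nv\|\le(1+\epsilon_n)\,\|J|v|\,\|$, where $|v|$ is the vector of absolute values, extended by zeros. Thus $\limsup s_1(J_n)\le\|J\|$. Restricting to the hyperplane $v_1=0$ gives $\limsup s_2(J_n)\le1+h$. Finally, $J_nv\to Jv$ for every finitely supported $v$, so $\liminf s_1(J_n)\ge\|J\|$.
\end{IEEEproof}

\subsection{The leading eigenvalues of the F matrix}

Random variables $\xi_n$ converge \emph{completely} to a constant $\xi$ if $\sum_n\mathbb P(|\xi_n-\xi|>\epsilon)<\infty$ for every $\epsilon>0$. This property depends only on the law of each $\xi_n$. By the Borel--Cantelli lemma it implies almost sure convergence, however the variables for different $n$ are coupled.

\begin{theorem}\label{th:F}
Under the hypotheses of Theorem \ref{th:main}, $\gamma^2l_j\to\psi(\gamma\lambda_j)$ completely for $j=1,\ldots,k$.
\end{theorem}

\begin{IEEEproof}
\emph{Step 1: Whitening.} Write $\Sigma^{-1/2}R\Sigma^{-1/2}=Q\Lambda Q^*$, where $Q$ is unitary, $\Lambda=\Lambda_k\oplus I$ and $\Lambda_k=\diag(\lambda_1,\ldots,\lambda_k)$. Multiplying all snapshots by $Q^*\Sigma^{-1/2}$ leaves the $l_j$ unchanged. So, for independent standard Gaussian matrices $X$ and $Y$ of sizes $n\times m$ and $n\times N$,
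\begin{equation}\label{eq:minmax}
\frac mN\,l_j=s_j\big((YY^*)^{-1/2}\Lambda^{1/2}X\big)^2
=\max_{\dim S=j}\ \min_{0\ne v\in S}\frac{\|X^*\Lambda^{1/2}v\|^2}{\|Y^*v\|^2}.
\end{equation}
The right side does not decrease when we append columns to $X$, or when we append rows to both $X$ and $Y$ and extend $\Lambda$ by ones. It therefore lies between the values obtained by rounding $n$ and $m$ down, and up, to multiples of $k$. Rounding changes neither $c$ nor $c_1$, so we may assume that $k$ divides $n$ and $m$.

\emph{Step 2: The bidiagonal model.} For a fixed square matrix $M$, the singular values of $MX$ and of $M^*X$ have the same law, by the singular value decomposition of $M$ and the unitary invariance of $X$. Apply this, conditionally on $Y$, to $M=(YY^*)^{-1/2}\Lambda^{1/2}$. The matrix in (\ref{eq:minmax}) may then be replaced by $\Lambda^{1/2}W$ with $W\sim\cT(n,m,N-n)$.

Now apply Lemma \ref{lem:bidiag} to $W$, and note that $\Lambda^{1/2}$ commutes with $I_k\oplus U$. With $\rho=\gamma\sqrt{N/m}$, we find that $\gamma\sqrt{l_j}$ has the law of $s_j(G_n)$, where
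\[
G_n=\rho\,B(\Lambda_k^{1/2}A_1,\,C_1A_2,\,\ldots,\,C_{L-1}A_L).
\]
Here $(q_1,q_2,q_3,\ldots)=(m,n-k,m-k,\ldots)$ and $L=\min(2n/k-1,\,2m/k)$.

\emph{Step 3: The law of large numbers.} Put $d_i=N-n+ik$ and $a_i=\sqrt{q_i/d_i}$. By Lemma \ref{lem:bidiag}, $\rho^2A_i^2$ has the law of
\[
\frac{\gamma^2N}{d_i}\,\Big(\frac{Y_iY_i^*}{d_i}\Big)^{-1/2}\,\frac{X_iX_i^*}{m}\,\Big(\frac{Y_iY_i^*}{d_i}\Big)^{-1/2},
\]
with $X_i$ and $Y_i$ standard Gaussian of sizes $k\times q_i$ and $k\times d_i$. The ratios $N/d_i$, $n/d_i$ and $q_i/m$ are bounded uniformly in $i$ and $n$.

A sum of $r$ independent copies of a centered variable with finite sixth moment has sixth absolute moment $O(r^3)$, because only terms with at most three distinct indices survive in the expansion. By Markov's inequality, each entry of $(X_iX_i^*-q_iI)/m$ and of $(Y_iY_i^*-d_iI)/d_i$ therefore exceeds a given $\epsilon>0$ in modulus with probability $O(n^{-3})$, uniformly in $i$. There are $O(n)$ such entries in all, and $\sum n^{-2}<\infty$. Hence
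\[
\max_{i\le L}\ \rho^2\|A_i^2-a_i^2I\|\to0\quad\text{completely}.
\]
Since $1/\rho$ is bounded and $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$, the maxima of $\|\rho A_i-\rho a_iI\|$ and of $\|C_i-(1+a_i^2)^{1/2}I\|$ also tend to zero completely. The scalars $\rho a_i$ and $(1+a_i^2)^{1/2}$ are uniformly bounded.

Let $\overline G_n$ be the deterministic matrix obtained from $G_n$ by replacing each $A_i$ by $a_iI$ and each $C_i$ by $(1+a_i^2)^{1/2}I$. The norm of a block bidiagonal matrix is at most twice the largest norm of a block, so $\|G_n-\overline G_n\|\to0$ completely. It remains to find the limit of $s_j(\overline G_n)$.

\emph{Step 4: The limit.} All blocks of $\overline G_n$ are diagonal. After permuting rows and columns, it is the direct sum over $j=1,\ldots,k$ of the scalar bidiagonal matrices $J_n^{(j)}=B(e_1,\ldots,e_L)$ with
\[
e_1^2=\rho^2\lambda_ja_1^2,\qquad e_i^2=\rho^2(1+a_{i-1}^2)\,a_i^2\quad(i\ge2).
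\]
We have $a_i^2\le m/(N-n)$ for odd $i$ and $a_i^2\le n/(N-n)$ for even $i$. For fixed $i$, the ratio of the two sides tends to one. Consequently
\begin{align*}
e_1^2&\le\frac{\gamma^2N}{N-n}\,\lambda_j\ \to\ \gamma\lambda_j,\\
e_i^2&\le\frac{\gamma^2N}{N-n}\Big(\frac nm+\frac n{N-n}\Big)\ \to\ \gamma c+c_1=h^2&&(i\text{ even}),\\
e_i^2&\le\Big(\frac{\gamma N}{N-n}\Big)^2\ \to\ 1&&(i\ge3\text{ odd}),
\end{align*}
and for fixed $i$ each bound is asymptotically an equality. Thus Lemma \ref{lem:norm} applies to $J_n^{(j)}$ with $\theta=\gamma\lambda_j$.

The largest squared singular values of the $k$ summands therefore tend to
\[
\psi(\gamma\lambda_1)\ge\cdots\ge\psi(\gamma\lambda_k)\ge(1+h)^2,
\]
where the inequalities hold because $t+h^2/t$ is increasing for $t\ge h$. All other squared singular values of the summands are at most $(1+h)^2+o(1)$. Hence $s_j(\overline G_n)^2\to\psi(\gamma\lambda_j)$ for $j=1,\ldots,k$, as required.
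\end{IEEEproof}

\end{document}
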